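\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[english]{babel}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\one}{\mathbf 1}
\newcommand{\de}{\mathop{}\!\mathrm{d}}
\newcommand{\Ts}{T_{\mathrm{seq}}}
\newcommand{\Tp}{T_{\mathrm{par}}}
\DeclareMathOperator{\av}{av}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Dispersion time of internal DLA on the 2D torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $n$ random walkers which start from the same site of the
two-dimensional discrete torus with $n$ sites, each stopping at the first
vacant site it meets. The dispersion time is the length of the longest
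walk. Rivera et al.\ \cite{RSSS} showed that its order lies between
$n\log n$ and $n\log^2n$, and left its determination as an open problem.

Here we prove that the dispersion time is asymptotic to $n\log^2n/4\pi$ if
the walkers move one after the other, and to $n\log^2n/2\pi$ if they move
simultaneously. In both cases we find the lower order terms and show that
the fluctuations have a Gumbel limit law.

The proof rests on a description of the last vacant sites. They form a
small disc around the point opposite to the source, and the last one lies
within distance $O(\log^{3/2}n)$ of that point.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\T=(\Z/N\Z)^2$ be the discrete torus with $n=N^2$ sites, and put $n$
labelled particles at the origin. The first particle settles there. Each of
the others follows its own independent simple random walk, and settles as
soon as it reaches a vacant site. This is internal diffusion limited
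aggregation \cite{DF}, run until the graph is full.

There are two natural ways of ordering the moves. In the \emph{sequential}
process a particle starts only when the previous one has settled. In the
\emph{parallel} process all the unsettled particles make one step in each
round. If several of them reach the same vacant site in the same round, the
one with the smallest label settles. The \emph{dispersion time}, denoted by
$\Ts$ and $\Tp$ respectively, is the largest number of steps made by a
single particle.

These quantities were introduced for general graphs by Rivera, Sauerwald,
Stauffer and Sylvester \cite{RSSS}. They proved that $\Tp$ stochastically
dominates $\Ts$, and that $\E[\Tp]$ is at most of the order of the maximal
hitting time multiplied by $\log n$. For the two-dimensional torus they
obtained
\begin{equation}
\label{eq:known}
c\,n\log n\le \E[\Ts]\le \E[\Tp]\le C\,n\log^2n,
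\end{equation}
and asked for the correct order. To our knowledge, \eqref{eq:known} has not
been improved.

The answer depends on the shape of the vacant set at the end of the
process. If the last vacant sites were scattered over the torus, they would
be much easier to hit than if they were close together. On $\Z^2$ the
aggregate is asymptotically a disc \cite{LBG}, with logarithmic
fluctuations \cite{JLS,AG}; for recent results on cylinders see \cite{BSY}.
These theorems concern a growing cluster, and do not describe the closing
of the last hole in a finite graph.

\vskip.3cm
In this paper we prove that
\begin{equation}
\label{eq:first}
\E[\Ts]\sim\frac{n\log^2n}{4\pi},\qquad
\E[\Tp]\sim\frac{n\log^2n}{2\pi},
\end{equation}
where $a_n\sim b_n$ means $a_n/b_n\to1$, and we find the limit laws of
$\Ts$ and $\Tp$.

In Section \ref{sec:laws} we explain the constants by a formal computation
and state the main result, Theorem \ref{thm:main}. Section \ref{sec:green}
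contains the estimates on the Green function and on hitting times. In
Section \ref{sec:vacant} we study the vacant set, for an arbitrary order of
the moves. In Section \ref{sec:times} we prove Theorem \ref{thm:main}.

Several of our tools are known. Martingales built from harmonic functions
were used for this model in \cite{JLS}. The description of the aggregate by
the odometer and an obstacle problem comes from \cite{LP}, see also
\cite{FL}. The energy argument in Lemma \ref{lem:disc} is the classical
proof of uniqueness of a weighted equilibrium measure \cite{ST}, and Lemma
\ref{lem:hit} is a version of the exponential approximation of \cite{AB}.
The main new step is a bound on the martingale in terms of the odometer
itself, which remains useful down to the last vacant site.

\vskip.3cm
We briefly recall what was proved in \cite{RSSS} for other graphs with $n$
vertices. On the cycle both dispersion times are of order $n^2\log n$, and
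on the binary tree they are of order $n\log^2n$. On tori of dimension at
least $3$, on the hypercube and on expanders they are of order $n$. On the
complete graph the constants are known: they are about $1.255$ for the
sequential process and $\pi^2/6$ for the parallel one.

\section{The limit laws}
\label{sec:laws}

Throughout the paper we set
\[
L=\log n,\qquad
\beta=\log\frac{4\pi^2}{\Gamma(1/4)^4}=-1.476\ldots
\]
We begin with a formal computation, which is not used in the proofs.
Suppose that, when $k$ sites are vacant, they form a disc. The Green
function of the torus has a logarithmic singularity, and cutting it off at
the radius of the disc shows that the time needed to hit the disc is nearly
exponential, with mean
\[
m_k=\frac n\pi\Big(\log\frac nk+\beta\Big).
\]
In the sequential process, about $k$ particles see a disc of area
comparable to $k$, and the longest of their walks lasts about $m_k\log k$.
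This is maximal for $k\approx\sqrt n$, where it is about $nL^2/4\pi$. In
the parallel process $k$ particles look for the disc at the same time.
Hence the total time is about $\sum_k m_k/k\sim nL^2/2\pi$.

\begin{theorem}
\label{thm:main}
For every real $x$, as $N\to\infty$,
\begin{align}
\label{eq:seq}
\PP\left(\sqrt{\frac{4\pi \Ts}{n}}\le
L+\frac12\log\frac{\pi L}{2}+\beta+x\right)&\to e^{-e^{-x}},\\
\label{eq:par}
\PP\left(\sqrt{\frac{2\pi \Tp}{n}}\le L+\beta+x\right)&\to e^{-e^{-x}}.
\end{align}
Moreover, the expected values satisfy \eqref{eq:first}.
\end{theorem}

\begin{remark}
The cover time of $\T$ is asymptotic to $nL^2/\pi$ \cite{DPRZ}; for its
limit law see \cite{Zh}. Hence the sequential dispersion time, the parallel
dispersion time and the cover time are asymptotically in the ratio
$1:2:4$.
\end{remark}

\begin{remark}
The two Gumbel laws have different origins. In \eqref{eq:seq} the
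fluctuation is produced by the particles which start when $n^{1/2+o(1)}$
sites are vacant. In \eqref{eq:par} it is produced by the last few
particles.
\end{remark}

\section{Green function and hitting times}
\label{sec:green}

We assume that $n$ is large, and we denote by $c,C$ positive constants
which may change from line to line. We write $|x-y|$ for the Euclidean
distance on $\T$, and
\[
w=(\lfloor N/2\rfloor,\lfloor N/2\rfloor),\qquad d(x)=1+|x-w|.
\]
For functions on $\T$ we set $(f,h)=\sum_xf(x)h(x)$ and
$\av f=(f,1)/n$, and we denote convolution by $*$. Let $P$ be the
transition matrix of the simple random walk $X_t$. The Green function $g$
is defined by
\[
(I-P)g=\delta_0-\frac1n,\qquad \av g=0.
\]
It is even, and $(\nu,g*\nu)\ge0$ for every $\nu$.

The eigenvalues of $P$ are $\frac12(\cos\omega_1+\cos\omega_2)$, with
$\omega\in\frac{2\pi}N\T$. The Fourier expansion gives the standard bounds
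\begin{equation}
\label{eq:heat}
P^t(x,y)\le\frac{C}{\min(1+t,n)},\qquad
\av f^2-(\av f)^2\le Cn\av\big(f\,(I-P)f\big),
\end{equation}
and, for $t\ge n$,
\begin{equation}
\label{eq:mix}
\Big|\frac{P^t+P^{t+1}}2(x,y)-\frac1n\Big|\le\frac Cn e^{-ct/n},\qquad
|P^tg|\le Ce^{-ct/n}+\frac Cn.
\end{equation}

\subsection{The Green function}

\begin{lemma}
\label{lem:green}
Uniformly on $\T$,
\begin{equation}
\label{eq:g0}
g(x)=\frac1\pi\log\frac{n}{1+|x|^2}+O(1),
\end{equation}
and the first and second differences of $g$ at $x$ are bounded by
$C(1+|x|)^{-1}$ and $C(1+|x|)^{-2}$. For $1\le|x|=o(N)$,
\begin{equation}
\label{eq:g1}
g(x)=\frac1\pi\Big(\log\frac n{\pi|x|^2}+\beta\Big)+O(|x|^{-2})+o(1).
\end{equation}
The function $Q=n(g-g(w))$ satisfies
\begin{equation}
\label{eq:Q0}
c\,d(x)^2-C\le Q(x)\le CL\,d(x)^2,
\end{equation}
and, for $d(x)\le N/4$,
\begin{equation}
\label{eq:Q1}
Q(x)=|x-w|^2+O\big(d(x)+d(x)^3/N\big).
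\end{equation}
\end{lemma}

\begin{proof}
Let $G$ be the solution with zero mean of $-\Delta G=4(\delta_0-1)$ on the
unit torus. Write $g$ and $G$ as time integrals of the centred heat
kernels, in continuous time. The local limit theorem then gives
$g(x)-G(x/N)\to0$, uniformly for $|x|\ge\varepsilon N$, for each
$\varepsilon>0$.

The heat kernel of $G$ is a product of two heat kernels of the unit circle,
and each of them has a strict minimum at $1/2$. Hence $G$ has its only
minimum at $(1/2,1/2)$. The classical expression of $G$ by theta functions
\cite[Ch.~II]{La} gives, as $\zeta\to0$,
\[
G(\zeta)=-\frac2\pi\log\big(2\pi\eta(i)^2|\zeta|\big)+o(1)
=\frac1\pi\Big(\log\frac1{\pi|\zeta|^2}+\beta\Big)+o(1),
\]
where $\eta(i)=\Gamma(1/4)/2\pi^{3/4}$ is the value of the Dedekind
function.

Let $\mathfrak a(x)=\frac2\pi\log|x|+\kappa+O(|x|^{-2})$ be the potential
kernel of $\Z^2$ \cite[Thm.~4.4.4]{LL}. Extend $g$ periodically. The
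function
\[
H_N(x)=g(x)+\mathfrak a(x)-\frac{|x|^2}n-\frac2\pi\log N
\]
is discrete harmonic in $(-N,N)^2$. It is bounded on $[-2N/3,2N/3]^2$ by
the maximum principle. By the difference estimates for harmonic functions
\cite[Thm.~6.3.8]{LL}, its differences of order $j$ are $O(N^{-j})$ on
$[-3N/5,3N/5]^2$. In particular $H_N(N\zeta)$ is equicontinuous, so its
convergence to $G(\zeta)+\frac2\pi\log|\zeta|+\kappa-|\zeta|^2$ extends to
$\zeta=0$. This proves \eqref{eq:g0}, \eqref{eq:g1} and the bounds on the
differences.

Let $a=(N/2,N/2)$. The function $R(x)=ng(x)-|x-a|^2$ is discrete harmonic
in $(0,N)^2$, and it is $O(n)$ away from the corners. Its third differences
are therefore $O(1/N)$ for $|x-a|\le N/3$. Hence $R=p+O(d^3/N)$ for
$d\le N/4+2$, where $p$ is a quadratic polynomial. Since $R$ is harmonic,
the constant $(P-I)p$ is $O(1/N)$.

The eight symmetries of the square with centre $a$ preserve $R$. Averaging
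over them, we can take $p=b_0+b_1|x-a|^2$, with $b_1=O(1/N)$. This proves
\eqref{eq:Q1}, and thus \eqref{eq:Q0} for $d(x)\le\varepsilon N$, with
$\varepsilon$ a small constant. For the other $x$, \eqref{eq:Q0} follows
from \eqref{eq:g0} and from the uniqueness of the minimum of $G$.
\end{proof}

From \eqref{eq:g0} we get $-C\le g\le CL$ and $\av g^2\le C$. Moreover, a
disc of radius $\rho\ge1$ contains at most $C\rho^2$ sites, so every
probability measure $\nu$ on $\T$ satisfies
\begin{equation}
\label{eq:rearr}
\max g*\nu\le\frac1\pi\log\big(n\max\nu\big)+C.
\end{equation}

\subsection{Hitting times}

Let $V$ be a non-empty proper subset of $\T$, and let $\tau_V$ be its
hitting time. We set
\[
h(x)=\E_x[\tau_V],\qquad m(V)=\av h,\qquad
\gamma(V,y)=\min_{z\in V}g(z-y).
\]
We have $(I-P)h=1-n\mu$, where $\mu=\frac1n(1+Ph)\one_V$ is a probability
measure on $V$. Therefore
\begin{equation}
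\label{eq:h}
h=m(V)-n\,g*\mu.
\end{equation}
Thus $n\,g*\mu\le m(V)$ everywhere, with equality on $V$. Evaluating at
$y$, and summing against a probability measure $\nu$ on $V$, we obtain
\begin{equation}
\label{eq:m}
\gamma(V,y)\le\frac{m(V)}n=(\mu,g*\nu)\le\max_V g*\nu.
\end{equation}
The process $g(X_t-y)-t/n$ is a supermartingale, and $g\ge-C$. Hence, if
$\gamma(V,y)>0$, optional stopping gives
\begin{equation}
\label{eq:early}
\PP_x(\tau_V\le s)\le\frac{g(x-y)+C+s/n}{\gamma(V,y)}.
\end{equation}

\begin{lemma}
\label{lem:hit}
For all $x$ and $t$,
\begin{equation}
\label{eq:tail}
\PP_x(\tau_V>t)\le C\exp\Big(-\frac{\pi t}{n(\log(n/|V|)+C)}\Big).
\end{equation}
If $\gamma(V,y)\ge L/20$ for some $y$, then, uniformly in $V$, $x$ and
$t\le nL^2$,
\begin{equation}
\label{eq:exp}
1-o(1)-\frac{C|g(x-y)|}L\le e^{t/m(V)}\,\PP_x(\tau_V>t)\le1+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Write $m=m(V)$ and $f_t(x)=\PP_x(\tau_V>t)$. Let $1-\lambda$ be the
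spectral radius of $P$ restricted to $\T\setminus V$. Let $\phi\ge0$ be a
corresponding eigenfunction, extended by zero on $V$, with $\av\phi=1$.
Since $P$ is symmetric,
\begin{equation}
\label{eq:lambda}
1=\av\big(\phi\,(I-P)h\big)=\lambda\av(\phi h).
\end{equation}
By \eqref{eq:h}, \eqref{eq:m} with $\nu$ uniform on $V$, and
\eqref{eq:rearr},
\[
\frac1\lambda\le\max h\le\frac n\pi\Big(\log\frac n{|V|}+C\Big).
\]
We also have $\av f_t\le(1-\lambda)^t$ and, for $t\ge n$,
$f_t\le P^nf_{t-n}\le C\av f_{t-n}$. This proves \eqref{eq:tail}, which is
trivial for $t<n$.

Now assume $\gamma(V,y)\ge L/20$, so that $m\ge nL/20$. Using $h$ in the
Rayleigh quotient we get $\lambda\le\av h/\av h^2\le1/m$. The Poincar\'e
inequality in \eqref{eq:heat} then gives $\av(\phi-1)^2\le C/L$, while
\eqref{eq:h} gives $\av(h-m)^2\le Cn^2$. By \eqref{eq:lambda} and the
Cauchy--Schwarz inequality,
\[
1/\lambda=m+O(nL^{-1/2}).
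\]
For even $t$ all the terms of the spectral expansion of $\av f_t$ are
non-negative, so $\av f_t\ge(1-\lambda)^t/\av\phi^2$. Since $f_t$
decreases in $t$, we conclude that
\[
\av f_t=(1+o(1))\,e^{-t/m}\qquad\text{for all }t\le nL^2.
\]

Let $s=n\lceil\sqrt L\,\rceil$, so that $s=o(m)$, and let
$\bar P=(P^s+P^{s+1})/2$. By \eqref{eq:mix}, $\bar P(x,x')=(1+o(1))/n$.
For $t>s$ we have $f_t\le\bar Pf_{t-s-1}$, which gives the upper bound in
\eqref{eq:exp}. For $t\le s$ this bound is trivial. Finally, by the Markov
property at the times $s$ and $s+1$,
\[
f_t(x)\ge\bar Pf_t(x)-\PP_x(\tau_V\le s+1)\max f_t.
\]
The lower bound follows from \eqref{eq:early} and from the upper bound.
\end{proof}

\section{The vacant set}
\label{sec:vacant}

In this section the order of the moves is arbitrary. At each step one
unsettled particle, chosen as a function of the past, jumps to a uniformly
random neighbour, and settles if it finds it vacant. The parallel process
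is of this form, if in each round we move the particles in the order of
their labels.

After $s$ steps, let $V$ be the set of vacant sites and let $k=|V|$. Let
$\xi$ be the sum of the unit masses at the positions of the $k$ unsettled
particles. Let $u(x)$ be the number of steps made from $x$, that is, the
odometer. We have $u\ge0$, and $u=0$ on $V$. We set
\[
\ell=\log\frac nk,\qquad \Psi=g*\xi,\qquad \Phi=g*\one_V-\Psi.
\]
For $x\in\T$, let $M(x)$ be the martingale which starts from $0$ and
increases by $g(y'-x)-Pg(y-x)$ when a particle jumps from $y$ to $y'$. The
distribution of all the particles is $n\delta_0$ at the beginning, and
$1-\one_V+\xi$ after $s$ steps. Since $(P-I)g=1/n-\delta_0$, summing the
increments gives
\begin{equation}
\label{eq:odo}
u(x)=\frac sn+ng(x)+\Phi(x)+M(x).
\end{equation}
With $D(x)=M(x)-M(w)$, this implies
\begin{equation}
\label{eq:odo2}
u(x)=u(w)+Q(x)+\Phi(x)-\Phi(w)+D(x).
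\end{equation}

\begin{theorem}
\label{thm:local}
There is a constant $C_1$ such that, for any order of the moves, the
following holds with probability at least $1-1/n$. At every step at which
$k\ge1$,
\begin{equation}
\label{eq:ball}
V\subset B_k:=\{z:\ d(z)^2\le C_1(kL+L^3)\},
\end{equation}
and for all $x\in\T$
\begin{equation}
\label{eq:noise}
|D(x)|\le CL^{3/2}\big(k+L^2+d(x)^2\big)^{1/2}.
\end{equation}
\end{theorem}

The idea of the proof is that the quadratic variation of $D$ is controlled
by $u$, while \eqref{eq:odo2} controls $u$ in terms of $D$. Together the
two bounds close.

\begin{proof}
Let $f_x=g(\cdot-x)-g(\cdot-w)$, and let $e_x(y)$ be the maximum of
$(f_x(y')-f_x(y))^2$ over the neighbours $y'$ of $y$. By Lemma
\ref{lem:green},
\[
e_x(y)\le\frac C{(1+|y-x|)^2}+\frac C{d(y)^2},
\]
and $e_x(y)\le Cd(x)^2/d(y)^4$ if $d(y)>4d(x)$. Therefore
\begin{equation}
\label{eq:e}
\sum_ye_x(y)\le CL,\qquad \sum_yd(y)^2e_x(y)\le CL\,d(x)^2.
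\end{equation}

The increments of $D(x)$ are bounded by a constant $C_0$, and its
predictable quadratic variation is at most $W(x)=(u,e_x)$. Hence
$\exp(\theta D(x)-\theta^2W(x))$ is a supermartingale for
$|\theta|\le1/C_0$. It stays below $n^3$ with probability at least
$1-n^{-3}$. We take a union bound over $x$, over the sign of $\theta$, and
over the dyadic values of $|\theta|$ in $[1/2n,1/C_0]$. With probability at
least $1-1/n$ we get, at all steps and for all $x$,
\begin{equation}
\label{eq:theta}
|D(x)|\le\theta W(x)+\frac{6L}\theta
\qquad\text{for all }\theta\in[1/n,1/C_0].
\end{equation}
The rest of the proof is deterministic.

Fix a step with $k\ge1$, and set
\[
b=u(w)+kL+L^2,\qquad A=\max_x\frac{u(x)}{b+L\,d(x)^2}.
\]
By \eqref{eq:e},
\begin{equation}
\label{eq:W}
W(x)\le CAL\big(b+L\,d(x)^2\big).
\end{equation}
We use \eqref{eq:theta} with $\theta=\varepsilon/L$ in \eqref{eq:odo2},
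together with \eqref{eq:Q0} and $|\Phi|\le CkL$. This gives
$A\le C+6/\varepsilon+C\varepsilon A$. Choosing for $\varepsilon$ a small
constant, we get $A\le C$.

Next let $z\in V$, and take $\theta=\varepsilon/L^2$. Since $u(z)=0$,
\eqref{eq:odo2} and the lower bound in \eqref{eq:Q0} give
\[
u(w)+c\,d(z)^2\le CkL+C\varepsilon\big(b/L+d(z)^2\big)+6L^3/\varepsilon.
\]
For a small constant $\varepsilon$ we obtain
$u(w)+d(z)^2\le C(kL+L^3)$, which proves \eqref{eq:ball}.

Now \eqref{eq:W} becomes $W(x)\le CL^2(k+L^2+d(x)^2)$, and
\eqref{eq:noise} follows from \eqref{eq:theta} with
$\theta^{-2}=L(k+L^2+d(x)^2)$.
\end{proof}

If the potential $\Psi$ of the unsettled particles is almost constant near
$w$, we can say much more.

\begin{lemma}
\label{lem:disc}
Let $\varepsilon_n\to0$. Consider a step at which \eqref{eq:ball} and
\eqref{eq:noise} hold, $L^5\le k\le n/L^5$, and the oscillation of $\Psi$
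on $B_k$ is at most $\varepsilon_nk$. Let $r=\sqrt{k/\pi}$. Then $V$ is
contained in the disc with centre $w$ and radius $(1+o(1))r$, and
\begin{align}
\label{eq:mV}
m(V)&=\frac n\pi\big(\ell+\beta+o(1)\big),\\
\label{eq:YV}
g*\one_V(w)-u(w)&=\frac k\pi\big(\ell+\beta+1+o(1)\big).
\end{align}
The terms $o(1)$ are bounded by a deterministic sequence which depends only
on $(\varepsilon_n)$.
\end{lemma}

\begin{proof}
On $B_k$ we have $|D|\le CL^2\sqrt k=o(k)$, and $Q(x)=|x-w|^2+o(k)$ by
\eqref{eq:Q1}. Hence, by \eqref{eq:odo2},
\[
u(x)=\text{const}+|x-w|^2+g*\one_V(x)+o(k),\qquad x\in B_k.
\]
Let $K$ be a set of $k$ sites nearest to $w$. With $\rho=|x-w|/r$, define
\[
\psi(x)=\rho^2-1-2\log\rho\quad\text{if }\rho>1,\qquad
\psi(x)=0\quad\text{if }\rho\le1.
\]
We use \eqref{eq:g1} and compare the sum over $K$ with the logarithmic
potential of the disc of radius $r$, with an error $O(\sqrt k\,L)=o(k)$.
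This gives, on $B_k$,
\begin{equation}
\label{eq:K}
|x-w|^2+g*\one_K(x)=\frac k\pi(\ell+\beta+1)+r^2\psi(x)+o(k).
\end{equation}
Thus, with $\nu=\one_V-\one_K$ and a number $b_0$ independent of $x$,
\begin{equation}
\label{eq:unu}
u=b_0+r^2\psi+g*\nu+o(k)\qquad\text{on }B_k.
\end{equation}

We sum \eqref{eq:unu} against $\nu$. We have $(\nu,1)=0$,
$(\nu,u)=-\sum_Ku\le0$, $(\nu,g*\nu)\ge0$ and $\sum_K\psi=o(k)$. It
follows that
\[
\sum_V\psi=o(k).
\]
Hence, for every $\delta>0$, only $o(k)$ sites of $V$ are farther than
$(1+\delta)r$ from $w$. Since $|V|=|K|$, the symmetric difference
$V\triangle K$ has $j=o(k)$ elements.

As $\nu$ has zero mass, \eqref{eq:g0} gives
\[
|g*\nu(x)|\le C\sum_{y\in V\triangle K}
\Big(1+\Big|\log\frac{1+|x-y|}r\Big|\Big).
\]
Each term is at most
$C\big(1+\log^+\frac r{1+|x-y|}+\psi(x)+\psi(y)\big)$. The sum of the
logarithms is at most $Cj(1+\log(k/j))=o(k)$. Therefore
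\begin{equation}
\label{eq:gnu}
|g*\nu(x)|\le o(k)\,(1+\psi(x)).
\end{equation}
Evaluating \eqref{eq:unu} at a point of $V\cap K$ gives $b_0=o(k)$.
Evaluating it at any point of $V$ then gives $\psi=o(1)$ on $V$, which is
the first assertion. Evaluating it at $w$ gives $u(w)=o(k)$, and
\eqref{eq:YV} follows from \eqref{eq:K} and \eqref{eq:gnu}.

By the first assertion and \eqref{eq:g1},
$\gamma(V,w)\ge\frac1\pi(\ell+\beta)-o(1)$. By \eqref{eq:m}, this is the
lower bound in \eqref{eq:mV}.

For the upper bound fix $\delta\in(0,1)$, and let $\nu_\delta$ be the
uniform probability measure on the sites of $V$ in the annulus
$(1-\delta)r\le|y-w|\le r$. Only $o(k)$ sites of the annulus are missing,
and as above they change $g*\nu_\delta$ on $V$ by $o(1)$. The mean of
$\log|x-y|$, for $y$ on a circle, is at least the logarithm of the radius.
Hence, by \eqref{eq:g1},
\[
\max_Vg*\nu_\delta\le\frac1\pi(\ell+\beta)-\frac2\pi\log(1-\delta)+o(1).
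\]
We conclude by using \eqref{eq:m} and letting $\delta\to0$.
\end{proof}

\section{Estimates of the dispersion times}
\label{sec:times}

We write ``w.h.p.'' for ``with probability tending to $1$''.

\subsection{Sequential dispersion}
\label{sub:seq}

Let $V_k$ be the vacant set when it has $k$ elements, and let $\tau_k$ be
the number of steps of the particle which starts at that moment. Fix $x$,
and define $\sigma$ and $t$ by
\[
2\sigma=L+\frac12\log\frac{\pi L}2+\beta+x,\qquad
t=\lfloor n\sigma^2/\pi\rfloor.
\]
Let $p_k$ be the probability that $\tau_k>t$, given the previous walks. It
is the probability that a walk from the origin avoids $V_k$ up to time $t$.
By \eqref{eq:tail}, and since $\sigma\ge L/2$,
\[
p_k\le C\exp\Big(-\frac{L^2}{4(\ell+C)}\Big)\le n^{-c}.
\]
There are at most $ne^{-v}$ values of $k$ with $v\le\ell<v+1$, and
\[
L-v-\frac{L^2}{4v}=-\frac{(L-2v)^2}{4v}.
\]
Hence the sum of the $p_k$ with $\ell\notin[L/4,3L/4]$ tends to $0$.

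Let $\ell\in[L/4,3L/4]$. When the particle starts we have
$\xi=k\delta_0$, so $\Psi=kg$. By \eqref{eq:Q0} the oscillation of $\Psi$
on $B_k$ is at most $Ck^2L^2/n=o(k)$. On the event of Theorem
\ref{thm:local} we can therefore use Lemma \ref{lem:disc}. We can also use
\eqref{eq:exp} with $y=w$, because $\gamma(V_k,w)\ge L/20$ and
$|g(w)|\le C$. Since $\sigma/\ell$ is bounded, we obtain, uniformly in
these $k$,
\[
p_k=(1+o(1))\exp\Big(-\frac{\sigma^2}{\ell+\beta}\Big).
\]
We replace the sum over $k$ by an integral in $v=\ell+\beta$, and apply
Laplace's method at $v=\sigma$. Then, on the same event,
\[
\sum_kp_k=(1+o(1))\,ne^\beta\int_{L/4+\beta}^{3L/4+\beta}
e^{-v-\sigma^2/v}\de v+o(1)
=(1+o(1))\,ne^{\beta-2\sigma}\sqrt{\pi\sigma}+o(1).
\]
By the choice of $\sigma$, this tends to $e^{-x}$.

Consider the product of the factors $\one\{\tau_k\le t\}/(1-p_k)$, for
$k=n-1,n-2,\dots,1$, stopped before the sum of the $p_k$ exceeds
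$e^{-x}+1$. It is a martingale with mean $1$, bounded uniformly in $n$.
W.h.p.\ it is never stopped, and its final value is
$\one\{\Ts\le t\}\exp(e^{-x}+o(1))$. Therefore
\begin{equation}
\label{eq:seqdone}
\PP(\Ts\le t)\to e^{-e^{-x}}.
\end{equation}

\subsection{Parallel dispersion}
\label{sub:par}

From now on $t$ counts the rounds. We write $V_t,k_t,\ell_t,\Psi_t$ for the
quantities of Section \ref{sec:vacant} after $t$ rounds, and $M_t$ for
$M(w)$. Particle $i$ follows a walk $X^i_t$, which we let continue after
the particle has settled. Let $\F_t$ be generated by the walks up to time
$t$.

We need two rough bounds on $k_t$, one from above and one from below.

\begin{lemma}
\label{lem:above}
For every finite stopping time $t'$ and all integers $t\ge0$ and
$1\le j<n$,
\[
\E\big[k_{t'+t}\one\{k_{t'+t}\ge j\}\,\big|\,\F_{t'}\big]
\le k_{t'}\max_{x,\ |S|=j}\PP_x(\tau_S>t).
\]
\end{lemma}

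\begin{proof}
We may assume $j\le k_{t'}$. Let $i$ be unsettled at time $t'$, and run the
process from that time without particle $i$. List the sites of $V_{t'}$ in
the order in which this process fills them, putting at the end the one
which it never fills. Let $S$ be the set of the last $j$ sites. Given
$\F_{t'}$, the set $S$ is independent of the walk $X^i$.

As long as $i$ is unsettled, the two processes have the same vacant set.
Hence, if $i$ is unsettled at time $t'+t$ and $k_{t'+t}\ge j$, then
$S\subset V_{t'+t}$. In this case $X^i$ has not visited $S$ during
$[t',t'+t]$. We conclude by summing over $i$.
\end{proof}

Set $J=\lceil L^{2/5}\rceil$. Lemma \ref{lem:above} with $t'=0$, together
with \eqref{eq:tail} and Markov's inequality, gives
\begin{equation}
\label{eq:ptail}
\PP(k_t\ge j)\le\frac{Cn}j\exp\Big(-\frac{\pi t}{n(\log(n/j)+C)}\Big).
\end{equation}
In particular, w.h.p.
\begin{equation}
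\label{eq:rough}
\ell_{Jn}\ge L^{1/5},\qquad \Tp\le nL^2.
\end{equation}

\begin{lemma}
\label{lem:below}
There is a constant $C_2\ge1$ such that w.h.p.\ $k_{3Jn}\ge ne^{-C_2J}$.
\end{lemma}

\begin{proof}
Let $\rho=\varepsilon N$ and $t=\lceil\rho^2\rceil$, with
$\varepsilon\in(0,1)$ to be chosen. By \eqref{eq:heat} and
\eqref{eq:rearr}, $\E[g(X^i_t-z)]\le\frac2\pi\log\frac1\varepsilon+C$.
Since $-C\le g\le CL$, Hoeffding's inequality shows that w.h.p., for all
$z$,
\[
\Psi_t(z)\le\sum_{i=1}^n\big(g(X^i_t-z)+C\big)
\le n\Big(\frac2\pi\log\frac1\varepsilon+C\Big).
\]
Let $z$ be vacant at time $t$. In \eqref{eq:odo2} we have $u(z)=0$,
$u(w)\ge0$, $|g*\one_{V_t}|\le Cn$ and $\Psi_t(w)\ge-Cn$. Moreover
$D(z)=o(n)$ by \eqref{eq:noise}. Hence
$g(z)\le\frac2\pi\log\frac1\varepsilon+C$. By \eqref{eq:g0}, there is
$c_0\in(0,1)$, independent of $\varepsilon$, such that w.h.p.\ the disc
$|z|\le c_0\rho$ is fully occupied at time $t$.

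A walk stays in the disc $|z|\le c_0\rho/2$ up to time $t$ with probability
at least $c_1>0$, where $c_1$ is independent of $\varepsilon$. W.h.p.\ at
least $c_1n/2$ of the walks do so. At most $\varepsilon^2n$ of these
particles have settled, because the disc has no more sites than that.

We choose $\varepsilon^2=c_1/4$, so that at least $c_1n/4$ unsettled
particles lie in the smaller disc at time $t$. Given $\F_t$, each of them
stays in the larger disc up to time $3Jn$ with probability at least
$e^{-CJ}$, independently of the others. If it does, it cannot settle. The
claim follows from Chebyshev's inequality.
\end{proof}

Now set $k_*=\exp(L^{1/3})$ and $t_0=3Jn$. Let $t_1$ be the first multiple
of $n$ at which $k_t\le k_*$. By Lemma \ref{lem:below} and
\eqref{eq:rough}, w.h.p.\ $t_0<t_1\le2nL^2$. We first show that the
unsettled particles are evenly spread between $t_0$ and $t_1$, and then we
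estimate $t_1$ and $\Tp-t_1$. The union bounds below are taken over the
times $t\le2nL^2$.

\subsection*{Estimate of $\Psi_t$.}

Write $q_j=k_{jn}$. Condition on $\F_{(j-1)n}$, and suppose that
$k_*<q_{j-1}\le n\exp(-L^{1/5})$. The disc $B=B_{q_{j-1}}$ then satisfies
$\gamma(B,w)\ge cL^{1/5}$.

Consider the walks of the $q_{j-1}$ unsettled particles. By \eqref{eq:mix},
$g(X^i_{jn}-w)$ has bounded conditional mean. By \eqref{eq:early}, each
walk visits $B$ during $[jn,(j+1)n]$ with probability at most $CL^{-1/5}$,
and these events are independent. By \eqref{eq:ball}, a particle which
settles in this interval has to visit $B$. Hoeffding's inequality and
\eqref{eq:rough} show that w.h.p.
\begin{equation}
\label{eq:rec}
q_j-q_{j+1}\le CL^{-1/5}q_{j-1}\qquad\text{for all }J<j\le t_1/n.
\end{equation}

By Lemma \ref{lem:below}, $q_{2J}\ge e^{-C_2J}q_J$. Hence some
$j\in(J,2J]$ satisfies $q_j\ge e^{-C_2}q_{j-1}$. For such a $j$,
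\eqref{eq:rec} gives
\[
q_{j+1}\ge(1-Ce^{C_2}L^{-1/5})\,q_j\ge e^{-C_2}q_j.
\]
By induction, w.h.p.
\begin{equation}
\label{eq:slow}
q_{j+1}\ge(1-CL^{-1/5})\,q_j\qquad\text{for all }2J\le j\le t_1/n.
\end{equation}
In particular $k_*/2\le k_{t_1}\le k_*$.

For $t\ge t_0$ let $t'=t-n\lceil\log L\rceil$. Condition on $\F_{t'}$, and
suppose that $k_{t'}\ge k_*/2$. For the particles $i$ unsettled at time
$t'$, the variables $g(X^i_t-z)$ are independent and bounded by $CL$. By
\eqref{eq:mix} and \eqref{eq:heat}, their means are $O(L^{-c})$ and their
second moments are bounded. By Hoeffding's inequality, w.h.p., for all such
$t$ and all $z$,
\[
\Big|\sum_ig(X^i_t-z)\Big|\le CL^{-c}k_{t'},\qquad
\sum_ig(X^i_t-z)^2\le Ck_{t'}.
\]
We obtain $\Psi_t(z)$ from the first sum by removing $k_{t'}-k_t$ terms.
For $t\le t_1$ their number is at most $Ck_{t'}L^{-1/5}\log L$, by
\eqref{eq:slow}. By the Cauchy--Schwarz inequality we conclude that
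w.h.p.
\begin{equation}
\label{eq:Psi}
\max_z|\Psi_t(z)|\le CL^{-c}k_t\qquad\text{for all }t_0\le t\le t_1.
\end{equation}

\subsection*{Estimate of $t_1$.}

Let $Y_t$ be the value of $\Phi(w)-u(w)$ after $t$ rounds. By
\eqref{eq:Psi} and Lemma \ref{lem:disc}, w.h.p., uniformly for
$t_0\le t\le t_1$,
\begin{equation}
\label{eq:Y}
Y_t=\frac{k_t}\pi\big(\ell_t+\beta+1+o(1)\big).
\end{equation}
On the other hand, round $t+1$ consists of $k_t$ steps, so \eqref{eq:odo}
at $x=w$ gives
\[
Y_{t+1}-Y_t=-\frac{k_t}n-(M_{t+1}-M_t).
\]

By \eqref{eq:heat} and Lemma \ref{lem:green}, the expected contribution of
one particle to the quadratic variation of $M_t$ during $n$ rounds is at
most
\[
C\sum_{t<n}\frac1{1+t}\sum_y\frac1{d(y)^2}\le CL^2.
\]
By Doob's inequality, given $\F_{jn}$, the oscillation of $M_t$ on
$[jn,(j+1)n]$ exceeds $q_j/L^3$ with probability at most $CL^8/q_j$.
W.h.p.\ this happens for no $j<t_1/n$. There are at most $2L^2$ such
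intervals, so by \eqref{eq:slow}
\[
|M_{t_1}-M_t|\le Ck_t/L\qquad\text{for all }t_0\le t\le t_1.
\]
It follows that \eqref{eq:Y} also holds with $Y_t$ replaced by
\[
Z_t=Y_{t_1}+\frac1n\sum_{t\le t'<t_1}k_{t'},
\]
which satisfies $Z_{t+1}=Z_t-k_t/n$ exactly.

Let $y_t=\log(n/\pi Z_t)$. Since $\ell_t\ge L^{1/5}$, we have, uniformly,
\[
y_t=\ell_t-\log\ell_t+o(1),\qquad \ell_t=y_t+\log y_t+o(1).
\]
Therefore
\[
y_{t+1}-y_t=-\log\Big(1-\frac{k_t}{nZ_t}\Big)
=\frac\pi n\,\frac1{y_t+\log y_t+\beta+1+o(1)}.
\]
The denominator is $F'(y_t)+o(1)$, where
$F(y)=\frac12y^2+y\log y+\beta y$. Summing over $t$, we get
\[
\frac\pi n(t_1-t_0)=F(y_{t_1})-F(y_{t_0})+o(L).
\]
Here $t_0/n=o(L)$, and $F(y_{t_0})=O(L^{4/5})$ by Lemma \ref{lem:below}.
Moreover
\[
F(y_{t_1})=\tfrac12\ell_{t_1}^2+\beta\ell_{t_1}+o(L),\qquad
\ell_{t_1}=L-\log k_{t_1},\qquad \log k_{t_1}\le L^{1/3}.
\]
We conclude that w.h.p.
\begin{equation}
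\label{eq:t1}
\frac{\pi t_1}n=\frac{L^2}2+L\big(\beta-\log k_{t_1}+o(1)\big).
\end{equation}

\subsection*{Estimate of $\Tp-t_1$.}

Condition on $\F_{t_1}$. Write $k=k_{t_1}$, and let $x_1,\dots,x_k$ be the
positions of the unsettled particles. By \eqref{eq:ball}, \eqref{eq:slow},
\eqref{eq:Psi} and the bound $g\ge-C$, w.h.p.
\begin{equation}
\label{eq:good}
k_*/2\le k\le k_*,\qquad V_{t_1}\subset B_k,\qquad
\sum_i|g(x_i-w)|\le Ck.
\end{equation}
We assume \eqref{eq:good}. Fix $x$, and let
$t=\lfloor\frac{nL}\pi(\log k+x)\rfloor$.

Let $S$ be either $B_k$ or a single site. By \eqref{eq:m} and
\eqref{eq:g0},
\[
m(S)=\frac n\pi\big(L+O(L^{1/3})\big).
\]
Since $\log k\le L^{1/3}$, this gives $e^{-t/m(S)}=(1+o(1))e^{-x}/k$.
In both cases \eqref{eq:exp} applies, with $y$ the centre of $S$.

Let $U$ be the number of the $k$ walks which avoid $B_k$ during
$[t_1,t_1+t]$. It is a sum of independent Bernoulli variables. By
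\eqref{eq:exp} and \eqref{eq:good}, their means are uniformly $O(1/k)$, and
the sum of the means tends to $e^{-x}$. Hence the probability that $U=0$
tends to $e^{-e^{-x}}$.

The particles counted by $U$ are still unsettled, so $U\le k_{t_1+t}$. On
the other hand, Lemma \ref{lem:above} with $j=1$, together with
\eqref{eq:exp} for a single site, shows that the mean of $k_{t_1+t}$ is at
most $e^{-x}+o(1)$. Thus the non-negative integer $k_{t_1+t}-U$ has mean
$o(1)$, and it vanishes w.h.p. Therefore
\begin{equation}
\label{eq:last}
\PP\Big(\frac{\pi(\Tp-t_1)}{nL}-\log k_{t_1}\le x\Big)\to e^{-e^{-x}}.
\end{equation}

\vskip.3cm
\begin{proof}[Proof of Theorem \ref{thm:main}]
Eq.\ \eqref{eq:seq} is eq.\ \eqref{eq:seqdone}. Adding \eqref{eq:t1} and
\eqref{eq:last}, the term $\log k_{t_1}$ cancels and we obtain
\[
\frac{2\pi\Tp}n=L^2+2L(\beta+\Xi_n),
\]
where $\PP(\Xi_n\le x)\to e^{-e^{-x}}$ for every $x$. Taking the square
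root gives \eqref{eq:par}.

Finally, let $T$ be either dispersion time. By \eqref{eq:tail} and a union
bound in the sequential case, and by \eqref{eq:ptail} with $j=1$ in the
parallel case,
\[
\PP(T>t)\le Cn\exp\Big(-\frac{\pi t}{n(L+C)}\Big).
\]
Hence $T/(nL^2)$ is uniformly integrable, and \eqref{eq:first} follows from
\eqref{eq:seq} and \eqref{eq:par}.
\end{proof}

\end{document}
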